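\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar w}
\DeclareMathOperator{\Hdist}{Hdist}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Optimal resolvent estimates]
{Optimal resolvent estimates for exponential classes and other classes of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a decreasing null sequence $w$ consider the compact operators $A$ on a
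separable Hilbert space whose singular numbers satisfy $s_n(A)\leq w_n$. We
determine the largest possible norm of the resolvent of $A$ at distance $d$
from the spectrum, up to an absolute factor in $d$, and the largest possible
Hausdorff distance of the spectra of two such operators at a given distance
in norm, up to an absolute factor. For the exponential classes, where
$w_n=\exp(-an^\alpha)$, both factors are shown to be $1+o(1)$. We also find
the exact range of validity of Bandtlow's estimate for these classes in
terms of the departure from normality.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a compact operator on a Hilbert space, and suppose that all we
know about $A$ is an upper bound for its singular numbers $s_n(A)$. How large
can the resolvent of $A$ be at distance $d$ from the spectrum, and how far
can the spectrum move under a perturbation of norm $\eps$? For $n\times n$
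matrices of given norm the answer to the second question is of order
$\eps^{1/n}$, by Elsner's inequality \cite{Els}. In infinite dimensions the
role of $n$ has to be taken over by the decay of the singular numbers.

Bandtlow \cite{Ban2} studied these questions for the \emph{exponential class}
$E(a,\alpha)$ of operators with $s_n(A)=O(\exp(-an^\alpha))$, which contains,
for suitable $a$ and $\alpha$, integral operators with analytic kernels and
transfer operators of analytic expanding maps. His main result
\cite[Theorem~3.13]{Ban2}, obtained by Henrici's method \cite{Hen}, is that
\begin{equation}\label{eq:ban}
\norm{(zI-A)^{-1}}\leq \frac1d\, f_{b,\alpha}\Bigl(\frac{\nu_{b,\alpha}(A)}{d}\Bigr)
\end{equation}
for $b\leq a(1+(1+\alpha)^{1/\alpha})^{-\alpha}$. Here $d$ is the distance of
$z$ to the spectrum, $\nu_{b,\alpha}(A)$ is the departure from normality
(recalled in Section~\ref{sec:res}), and
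$f_{b,\alpha}(r)=\prod_{n\geq1}(1+r\exp(-bn^\alpha))$, so that
\begin{equation}\label{eq:fasym}
\log f_{b,\alpha}(r)\sim \frac{\alpha}{1+\alpha}\,b^{-1/\alpha}(\log r)^{1+1/\alpha}
\quad\text{as }r\to\infty.
\end{equation}
Thus larger values of $b$ give better bounds as $d\to0$. Using determinants,
Bandtlow and G\"uven \cite{BG} later obtained spectral distance bounds for
trace class operators, which on $E(a,\alpha)$ correspond to $b=2^{-\alpha}a$
(see Remark~\ref{rem:final}). G\"uven and Bandtlow \cite{GB} extended
Henrici's method to all compact operators, by means of an inequality of
Dostani\'c. For the Schatten classes see \cite{Ban1,Gil}, and for optimal
bounds for matrices of given norm and spectrum see \cite{Sze}. As far as we
know, the bounds for compact operators have been shown to be sharp only in
special cases, such as for normal or quasi-nilpotent operators.

The purpose of this article is to find the optimal bounds. Given a decreasing
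null sequence $w$, put $\bw_n=(w_1\cdots w_n)^{1/n}$ and
\[ \Phi_w(r)=\max_{n\geq1}\; r^n\prod_{k=1}^{n-1}\max\{w_k,\bw_n\}. \]
Let $M_w(d)$ be the supremum of $\norm{(zI-A)^{-1}}$ over all $A$ with
$s_n(A)\leq w_n$ for every $n$ and all $z$ at distance at least $d$ from the
spectrum of $A$. We shall prove, with no further assumption on $w$, that
\[ \Phi_w\Bigl(\frac{1}{48d}\Bigr)\leq M_w(d)\leq \Phi_w\Bigl(\frac{18}{d}\Bigr)
\quad(d>0). \]
For $w_n=\exp(-an^\alpha)$ both constants can be replaced by $1+o(1)$ as
$d\to0$, and the optimal growth rate is \eqref{eq:fasym} with $b$ equal to
\begin{equation}\label{eq:astar}
a^*:=a\left(1-\frac{\alpha}{(1+\alpha)^{1+1/\alpha}}\right).
\end{equation}
This exceeds both earlier values for every $\alpha$. For $\alpha=1$, for
instance, \cite{Ban2} gives $a/3$ and \cite{BG} gives $a/2$, while $a^*=3a/4$.

The plan of the article is as follows. Section~\ref{sec:classes} introduces
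the classes and the functions in terms of which our bounds are expressed.
Section~\ref{sec:res} contains the resolvent estimates
(Theorems~\ref{thm:res} and~\ref{thm:resexp}). There we also show that
\eqref{eq:ban} holds with a finite right-hand side for all $A\in E(a,\alpha)$
precisely when $b\leq a/(1+\alpha)$ (Theorem~\ref{thm:dep}). In
Section~\ref{sec:dist} we determine the modulus of continuity of the spectrum,
up to absolute constants for every $w$ (Theorems~\ref{thm:one}
and~\ref{thm:two}) and asymptotically exactly for the exponential classes
(Theorem~\ref{thm:distexp}). The matrices giving the lower bounds are
constructed in the Appendix.

\begin{notation}
We fix a separable infinite-dimensional Hilbert space $H$ and write $L(H)$ for
the bounded operators on it. A matrix $A$ is regarded, where necessary, as the
operator $A\oplus0$ on $H$. We write $\sigma(A)$ for the spectrum,
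$\varrho(A)$ for the resolvent set, and $d(z,\sigma)$ for the distance of $z$
to a set $\sigma$. For compact $A$ the sequence
$\lam(A)=(\lam_k(A))_{k\in\N}$ lists the non-zero eigenvalues with algebraic
multiplicity in order of decreasing modulus, followed by zeros if there are
only finitely many.

The following facts can be found in \cite{GK,Sim}. The $k$-th exterior power
of a compact operator satisfies $\|\Lambda^kA\|=s_1(A)\cdots s_k(A)$, and this
number dominates $|\lam_1(A)\cdots\lam_k(A)|$ (Weyl's inequality). If $G$ is
of trace class, then $\det(I-G)=\sum_{k\geq0}(-1)^k\tr\Lambda^kG$ and
$|\det(I-G)|\leq\prod_k(1+s_k(G))$. If moreover $I-G$ is invertible, then
\begin{equation}\label{eq:carl}
|\det(I-G)|\,\norm{(I-G)^{-1}}\leq\prod_{k}(1+s_k(G)).
\end{equation}
\end{notation}

\section{Compactness classes and exponential classes}\label{sec:classes}
We work with the unit balls of the compactness classes of \cite{GB}.

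\begin{definition}
A \emph{weight} is a sequence $w_1\geq w_2\geq\dots\geq0$ tending to $0$. For
a weight $w$ let $\B_w$ be the set of compact $A\in L(H)$ with
$s_k(A)\leq w_k$ for all $k$. Put
\[ \bw_n:=(w_1\cdots w_n)^{1/n},\qquad
P_n=P_n(w):=\prod_{k=1}^{n-1}\max\{w_k,\bw_n\}, \]
so that $P_1=1$, and for $r,\eps\geq0$ define
\[ \Phi_w(r):=\max_{n\in\N}P_nr^n,\qquad
\omega_w(\eps):=\max_{n\in\N}(\eps P_n)^{1/n}. \]
\end{definition}

\begin{remark}
The sequence $\bw$ is again a weight and $w_n\leq\bw_n$. It follows that
$P_n^{1/n}\to0$, so both maxima exist and define continuous increasing
functions. For $d,\eps>0$ we have
\begin{equation}\label{eq:inv}
\Phi_w(1/d)\geq1/\eps\iff d\leq\omega_w(\eps).
\end{equation}
Moreover $\Phi_w(1/\omega_w(\eps))=1/\eps$, and the maxima defining
$\omega_w(\eps)$ and $\Phi_w(1/\omega_w(\eps))$ are attained at the same
indices. By Weyl's inequality,
\begin{equation}\label{eq:weyl}
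|\lam_k(A)|\leq\bw_k\quad(A\in\B_w,\ k\in\N).
\end{equation}
Every compact operator $A$ belongs to $\B_w$ with $w_k=s_k(A)$.
\end{remark}

For $a,\alpha>0$ we call $w_k=\exp(-ak^\alpha)$ the \emph{exponential weight
of type $(a,\alpha)$}. Following \cite{Ban2}, we set
$|A|_{a,\alpha}:=\sup_ks_k(A)\exp(ak^\alpha)$. Then $E(a,\alpha)$ consists of
the $A$ with $|A|_{a,\alpha}<\infty$, and $\B_w$ of those with
$|A|_{a,\alpha}\leq1$. Results on $\B_w$ extend to $E(a,\alpha)$ by scaling.

\begin{proposition}\label{prop:asym}
Let $w$ be the exponential weight of type $(a,\alpha)$ and let $a^*$ be given
by \eqref{eq:astar}, so that $a/(1+\alpha)<a^*<a$.
\begin{itemize}
\item[(i)] As $n\to\infty$ we have
$\log\bw_n\sim-\frac{a}{1+\alpha}n^\alpha$ and
$\log P_n\sim-\frac{a^*}{1+\alpha}n^{1+\alpha}$.
\item[(ii)] As $r\to\infty$ we have
\[ \log\Phi_w(r)\sim\frac{\alpha}{1+\alpha}(a^*)^{-1/\alpha}(\log r)^{1+1/\alpha}. \]
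If the maximum defining $\Phi_w(r)$ is attained at $n=n(r)$, then
$a^*n^\alpha\sim\log r$. In particular $n\to\infty$ and $r\bw_n\to\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The quantities $-\log\bw_n/(an^\alpha)$ and $-\log P_n/(an^{1+\alpha})$
converge, as Riemann sums, to $\int_0^1x^\alpha\,dx=1/(1+\alpha)$ and to
\[ \int_0^1\min\Bigl\{x^\alpha,\frac1{1+\alpha}\Bigr\}\,dx
=\frac{x_0^{1+\alpha}+1-x_0}{1+\alpha}=\frac{a^*}{a(1+\alpha)} \]
respectively, where $x_0=(1+\alpha)^{-1/\alpha}$.

(ii) Write $n=x(\log r/a^*)^{1/\alpha}$. By (i), for every $\delta>0$ the
number $\log(P_nr^n)$ lies between the two values of
\[ (a^*)^{-1/\alpha}(\log r)^{1+1/\alpha}
\Bigl(x-(1\pm\delta)\frac{x^{1+\alpha}}{1+\alpha}\Bigr)+O(1), \]
uniformly in $n$ and $r>1$. The function $x-x^{1+\alpha}/(1+\alpha)$ attains
its maximum $\alpha/(1+\alpha)$ on $[0,\infty)$ only at $x=1$. This gives the
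asymptotics of $\Phi_w$ and of $n(r)$. Finally
$\log(r\bw_n)\sim(a^*-a/(1+\alpha))n^\alpha\to\infty$.
\end{proof}

All our lower bounds come from matrices whose eigenvalues coincide and are
almost as large as \eqref{eq:weyl} permits.

\begin{definition}
Let $w$ be a weight, $n\in\N$ and $0<c<1$. An $n\times n$ matrix $A\in\B_w$
is an \emph{$(n,c)$-model} for $w$ if its only eigenvalue is $c\bw_n$ and the
following hold, with $z_d:=c\bw_n+d$.
\begin{itemize}
\item[(M1)] For every $d>0$ we have
$\norm{(z_dI-A)^{-1}}\geq c^{n-1}P_nd^{-n}$.
\item[(M2)] For every $0<d\leq c\bw_n/2$ there is an $n\times n$ matrix
$B\in\B_w$ with $z_d\in\sigma(B)$ and $c^{n-1}P_n\norm{A-B}\leq d^n$.
\end{itemize}
\end{definition}
Note that $d(z_d,\sigma(A\oplus0))=d$. The next result is proved in the
Appendix.

\begin{proposition}\label{prop:model}\mbox{}
\begin{itemize}
\item[(i)] Every weight has an $(n,1/48)$-model for every $n$.
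\item[(ii)] If $0<c<1$, then every exponential weight has an $(n,c)$-model for
all sufficiently large $n$.
\end{itemize}
\end{proposition}

\section{Resolvent estimates}\label{sec:res}
To estimate the resolvent at $z$ we split off from $A$ a finite rank part,
whose rank depends on $|z|$, and study the associated perturbation
determinant. This device is familiar from Matsaev's estimates for Volterra
operators (see \cite[Chapter~V]{GK}), and it is used in \cite{DHHK} to count
eigenvalues. What we need is a lower bound for the determinant which loses
only a bounded factor per unit of rank.

Let $A\in\B_w$ have polar decomposition $A=V|A|$, and let $n\in\N$. Put
\begin{equation}\label{eq:split}
E:=V\min\{|A|,w_n\},\qquad F:=A-E.
\end{equation}
Then $\norm E\leq w_n$, the rank of $F$ is less than $n$, and
$s_k(F)\leq w_k-w_n$ for $k<n$. For $|z|>w_n$ define
\[ G(z):=F(zI-E)^{-1},\qquad\Delta(z):=\det(I-G(z)), \]
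so that $zI-A=(I-G(z))(zI-E)$. The function $\Delta$ is holomorphic, with
$\Delta(\infty)=1$. Its zeros, counted with multiplicity, are the eigenvalues
of $A$ of modulus greater than $w_n$ (see \cite[Chapter~IV, \S3]{GK}).
Throughout we abbreviate $\lam_k=\lam_k(A)$.

\begin{proposition}\label{prop:det}
If $|z|>2\bw_n$ and $x=\bw_n/|z|$, then
\[ |\Delta(z)|\geq\frac{(1-2x)^n}{(1+2x)^{n-1}}\prod_{k=1}^{n-1}\Bigl|1-\frac{\lam_k}{z}\Bigr|. \]
\end{proposition}
\begin{proof}
If $w_n=0$, then $\Delta(z)=\prod_{k<n}(1-\lam_k/z)$. If $w_n=\bw_n>0$, then
$F=0$ and $|\lam_k|\leq\bw_n$ for all $k$. In both cases the assertion is
clear, so we assume that $0<w_n<\bw_n$ and put $Y:=\log(\bw_n/w_n)$.

The function $f(\xi):=\Delta(2w_n/\xi)$ is holomorphic for $|\xi|<2$, and
$f(0)=1$. On the unit circle we have
\[ |f(\xi)|\leq\prod_{k<n}\Bigl(1+\frac{w_k-w_n}{w_n}\Bigr)=e^{nY}. \]
Let $J$ be the number of $k$ with $|\lam_k|>2w_n$. The zeros of $f$ in the
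open unit disk are $\xi_k=2w_n/\lam_k$ for $k\leq J$. Put $y_k:=-\log|\xi_k|>0$
and $S:=\sum_{k\leq J}y_k$. The function
\[ g(\xi):=f(\xi)\prod_{k\leq J}\frac{1-\bar\xi_k\xi}{\xi_k-\xi} \]
has no zeros in the open unit disk, is bounded there by $e^{nY}$, and
satisfies $\log|g(0)|=S$. In particular $S\leq nY$.

Now let $\xi=2w_n/z$ and $r=|\xi|$, so that $re^Y=2x<1$. Harnack's inequality
for the non-negative harmonic function $nY-\log|g|$ gives
$\log|g(\xi)|\geq S-\frac{2r}{1-r}(nY-S)$. Hence
\begin{equation}\label{eq:harnack}
\log|\Delta(z)|\geq\sum_{k\leq J}\log\frac{|1-\lam_k/z|}{|1-\bar\xi_k\xi|}
-\frac{2r}{1-r}(nY-S).
\end{equation}
Consider
\[ \psi(y):=\log\frac{1-re^{-y}}{1-re^{y}}=\sum_{j\geq1}\frac{2r^j}{j}\sinh(jy)
\quad(0\leq y\leq Y). \]
This function is convex and vanishes at $0$. With $\kappa:=\psi(Y)/Y$ we
therefore have $\psi(y)\leq\kappa y$ and $2r/(1-r)=\psi'(0)\leq\kappa$.

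If $n\leq k\leq J$, then $y_k\leq Y$ by \eqref{eq:weyl}. The elementary
inequality
\[ \Bigl|\frac{\xi_k-\xi}{1-\bar\xi_k\xi}\Bigr|\geq\frac{|\xi_k|-r}{1-|\xi_k|r} \]
then shows that the $k$-th term of the sum in \eqref{eq:harnack} is at least
$-\psi(y_k)\geq-\kappa y_k$. These terms, together with the last term of
\eqref{eq:harnack}, contribute at least
\[ -\kappa S-\kappa(nY-S)=-n\psi(Y)\geq n\log(1-2x). \]
If $k<n$ and $k\leq J$, then the $k$-th term is at least
$\log|1-\lam_k/z|-\log(1+r)$. If $J<k<n$, the latter expression is at most
$0$. Since $r\leq2x$, the assertion follows.
\end{proof}

We obtain a version of \eqref{eq:carl} which involves only finite products and
holds for every compact operator.

\begin{proposition}\label{prop:trunc}
Let $A\in\B_w$, $n\in\N$ and $z\in\varrho(A)$ with $|z|>2\bw_n$. Then
\[ \norm{(zI-A)^{-1}}\leq\frac{\vartheta(\bw_n/|z|)^n}{|z|}
\prod_{k=1}^{n-1}\frac{|z|+w_k}{|z-\lam_k|},
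\quad\text{where }\vartheta(x):=\frac{1+2x}{(1-x)(1-2x)}. \]
\end{proposition}
\begin{proof}
With $x=\bw_n/|z|$ we have $\norm{(zI-E)^{-1}}\leq1/(|z|-w_n)\leq1/((1-x)|z|)$,
and for $k<n$
\[ 1+s_k(G(z))\leq1+\frac{w_k-w_n}{|z|-w_n}\leq\frac{|z|+w_k}{(1-x)|z|}. \]
As $(zI-A)^{-1}=(zI-E)^{-1}(I-G(z))^{-1}$, it remains to combine
\eqref{eq:carl} with Proposition~\ref{prop:det}.
\end{proof}

\begin{corollary}\label{cor:local}
Let $A\in\B_w$, $\rho>0$ and $1\leq\beta\leq2$. Let $n$ be the least index with
$8\bw_n\leq\rho$. Put $j=n-1$ if $n\geq2$ and $w_{n-1}\leq\rho$, and $j=n$
otherwise. Then for all $z\in\varrho(A)$ with $\rho\leq|z|\leq\beta\rho$,
\[ \norm{(zI-A)^{-1}}\leq\frac{(16\beta+2)^jP_j}{\prod_{k=1}^j|z-\lam_k|}. \]
\end{corollary}
\begin{proof}
We use Proposition~\ref{prop:trunc}, noting that $\vartheta\leq40/21<2$ on
$[0,1/8]$.

If $j=n$, then $|z|+w_k\leq3w_k$ for $k<n$, and $|z-\lam_n|\leq9|z|/8$ by
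\eqref{eq:weyl}. This gives the bound with constant
$\frac98\,2^n3^{n-1}\leq6^n$.

If $j=n-1$, then $|z|<8\beta\bw_j$ by the choice of $n$. So
$|z|+w_k\leq(8\beta+1)\max\{w_k,\bw_j\}$ for $k<j$, while $|z|+w_j\leq2|z|$.
This gives the constant $2^{j+2}(8\beta+1)^{j-1}\leq(16\beta+2)^j$.
\end{proof}

We can now state the first main result. Recall that
\[ M_w(d)=\sup\bigl\{\norm{(zI-A)^{-1}}:A\in\B_w,\ d(z,\sigma(A))\geq d\bigr\}. \]

\begin{theorem}\label{thm:res}
Let $w$ be any weight.
\begin{itemize}
\item[(i)] If $A\in\B_w$ and $z\in\varrho(A)$, then
\[ \norm{(zI-A)^{-1}}\leq\Phi_w\Bigl(\frac{18}{d(z,\sigma(A))}\Bigr). \]
\item[(ii)] The estimate is sharp up to the value of the constant: for every
$d>0$ we have $M_w(d)\geq\Phi_w(1/(48d))$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $0\in\sigma(A)$, we have $z\neq0$ and $\lam_k\in\sigma(A)$ for every $k$.
Thus (i) follows from Corollary~\ref{cor:local} with $\rho=|z|$ and $\beta=1$.
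By Proposition~\ref{prop:model}(i) and (M1) we have
$M_w(d)\geq P_n(48d)^{-n}$ for every $n$, which is (ii).
\end{proof}

\begin{remark}
Assertion (i) also holds for an $m\times m$ matrix $A$, without adjoining $0$
to its spectrum. If $|z|>8\bw_m$, then $j\leq m$ in
Corollary~\ref{cor:local}, so only eigenvalues of the matrix occur. Otherwise
$\norm{(zI-A)^{-1}}=|\det(zI-A)|^{-1}\prod_{k<m}s_k(zI-A)
\leq9^{m-1}P_m\,d(z,\sigma(A))^{-m}$.
\end{remark}

For exponential weights the gap between the two constants closes.

\begin{theorem}\label{thm:resexp}
Let $w$ be the exponential weight of type $(a,\alpha)$ and let $0<\delta<1$.
Then for all sufficiently small $d>0$
\[ \Phi_w\Bigl(\frac{1-\delta}{d}\Bigr)\leq M_w(d)\leq\Phi_w\Bigl(\frac{1+\delta}{d}\Bigr). \]
In particular,
\[ \log M_w(d)\sim\frac{\alpha}{1+\alpha}(a^*)^{-1/\alpha}|\log d|^{1+1/\alpha}
\quad\text{as }d\downarrow0. \]
\end{theorem}
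\begin{proof}
Let $c=1-\delta$, and let $n$ attain the maximum in $\Phi_w(c/d)$. By
Proposition~\ref{prop:asym}, $n\to\infty$ as $d\downarrow0$. So for small $d$
there is an $(n,c)$-model, and (M1) gives the lower bound.

As $\delta$ is arbitrary, it suffices to prove the upper bound with
$(1+\delta)^3$ in place of $1+\delta$. Let $A\in\B_w$ and
$d(z,\sigma(A))\geq d$. Let $m$ be the number of $k$ with
$(1+\delta)\bw_k>|z|$, so that, if $m\geq1$,
\[ (1+\delta)\bw_{m+1}\leq|z|<(1+\delta)\bw_m. \]
Fix $\eta>0$ with $(3/\delta)^\eta\leq1+\delta$ and put
$n=\lceil(1+\eta)m\rceil$.

Suppose first that $m$ is large. The limits below are taken as $m\to\infty$
and are uniform in $A$, $z$ and $d$. By Proposition~\ref{prop:asym}(i) we have
$\bw_n/|z|\to0$ and $w_m/|z|\to0$. Hence Proposition~\ref{prop:trunc} applies,
with $\vartheta(\bw_n/|z|)^n=e^{o(m)}$, and $(|z|+w_m)/|z|\leq2$. For $m<k<n$
both $w_k$ and $|\lam_k|$ are at most $|z|/(1+\delta)$, so
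\[ \prod_{m<k<n}\frac{|z|+w_k}{|z-\lam_k|}\leq(3/\delta)^{\eta m}\leq(1+\delta)^m. \]
Next, $|\log(w_k/\bw_m)|\to\infty$ uniformly for $k/m$ outside any fixed
neighbourhood of $(1+\alpha)^{-1/\alpha}$. Therefore
\[ \prod_{k<m}(|z|+w_k)\leq(1+\delta)^m\prod_{k<m}(\bw_m+w_k)=(1+\delta)^me^{o(m)}P_m. \]
Finally $|z-\lam_k|\geq d$ for $k\leq m$. Altogether, there is an $m_0$ such
that for $m\geq m_0$
\[ \norm{(zI-A)^{-1}}\leq(1+\delta)^{3m}P_md^{-m}\leq\Phi_w((1+\delta)^3/d). \]

If $m<m_0$, then $|z|\geq\bw_{m_0}$. Fix $n_0$ with $8\bw_{n_0}\leq\bw_{m_0}$.
Proposition~\ref{prop:trunc} then bounds the resolvent by
$2^{n_0}d^{-1}(1+2w_1/d)^{n_0-1}$. For small $d$ this is less than
$P_{n_0+1}d^{-n_0-1}\leq\Phi_w(1/d)$.

The last assertion follows from Proposition~\ref{prop:asym}(ii).
\end{proof}

We now return to \eqref{eq:ban}. Following \cite{Ban2}, a \emph{Schur
decomposition} of a compact operator $A$ is a representation $A=D+N$ by compact
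operators such that $D$ is normal, $\lam(D)=\lam(A)$, and both $N$ and
$(zI-D)^{-1}N$ are quasi-nilpotent for all $z\in\varrho(A)$. The
\emph{departure from normality} $\nu_{b,\alpha}(A)\in[0,\infty]$ is the
infimum of $|N|_{b,\alpha}$ over all such decompositions. In
\cite{Ban2,GB} the singular numbers of $N$ are estimated by treating $A$ and
$D$ separately, which in general gives $s_{2n-1}(N)\leq2\bw_n$. One can do
better.

\begin{proposition}\label{prop:schur}
Every $A\in\B_w$ has a Schur decomposition $A=D+N$ with $s_n(N)\leq2\bw_n$ for
all $n$.
\end{proposition}
\begin{proof}
We use the usual triangular form (see \cite[Chapter~I, \S4]{GK}). There is an
orthonormal system $(e_j)$, indexed by the non-zero eigenvalues, such that each
$V_j:=\operatorname{span}\{e_1,\dots,e_j\}$ is invariant under $A$, we have
$(Ae_j,e_j)=\lam_j$, and the compression $A_\infty$ of $A$ to the orthogonal
complement of all the $e_j$ is quasi-nilpotent. Put
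$D:=\sum_j\lam_j(\cdot,e_j)e_j$ and $N:=A-D$, and let $Q_j$ be the orthogonal
projection onto $V_j^\perp$, where $V_0=\{0\}$.

If $X=I$ or $X=(zI-D)^{-1}$, then $XN$ maps $V_j$ into $V_{j-1}$ for every $j$.
So the non-zero spectrum of $XN$ is contained in that of $Q_jXNQ_j$. These
operators converge in norm to a multiple of $A_\infty$ (or end with one), so
$XN$ is quasi-nilpotent by upper semicontinuity of the spectrum. Thus $A=D+N$
is a Schur decomposition.

Fix $n$, and let $m$ be the number of $j$ with $|\lam_j|>\bw_n$. By
\eqref{eq:weyl} we have $m<n$. Put $A':=Q_mAQ_m$. We claim that
$s_{n-m}(A')\leq\bw_n$. We may assume that $s_{n-m}(A')>0$. Let $W_1$ and $W_2$
be the subspaces of $V_m^\perp$ spanned by the first $n-m$ right and left
singular vectors of $A'$. The compression of $A$ to a map from $V_m\oplus W_1$
to $V_m\oplus W_2$ is block triangular. Taking its determinant gives
\[ |\lam_1\cdots\lam_m|\,s_1(A')\cdots s_{n-m}(A')\leq\|\Lambda^nA\|\leq\bw_n^n, \]
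and the claim follows. Now $N=(I-Q_m)N+A'-Q_mD$, where the first term has rank
at most $m$ and $\norm{Q_mD}\leq\bw_n$. Hence
$s_n(N)\leq s_{n-m}(A')+\bw_n\leq2\bw_n$.
\end{proof}

\begin{theorem}\label{thm:dep}
Let $a,\alpha>0$.
\begin{itemize}
\item[(i)] If $A\in E(a,\alpha)$ and $0<b\leq a/(1+\alpha)$, then
$\nu_{b,\alpha}(A)\leq2|A|_{a,\alpha}$, and \eqref{eq:ban} holds for all
$z\in\varrho(A)$ with $d=d(z,\sigma(A))$.
\item[(ii)] There is an $A\in E(a,\alpha)$ with $\nu_{b,\alpha}(A)=\infty$ for
every $b>a/(1+\alpha)$. For the same $A$ there are points $z_j\in\varrho(A)$
with $d_j:=d(z_j,\sigma(A))\to0$ and
\[ \log\norm{(z_jI-A)^{-1}}\sim\log f_{a^*,\alpha}(1/d_j). \]
\end{itemize}
\end{theorem}
\begin{proof}
Let $w$ be the exponential weight of type $(a,\alpha)$.

(i) Since $\bw_n\leq\exp(-an^\alpha/(1+\alpha))$, the bound for
$\nu_{b,\alpha}(A)$ follows from Proposition~\ref{prop:schur} by scaling. The
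rest is as in \cite{Ban2}. Given a Schur decomposition with
$N\in E(b,\alpha)$, write $zI-A=(zI-D)(I-G)$ with $G=(zI-D)^{-1}N$. Then
$\det(I-G)=1$ and $s_k(G)\leq s_k(N)/d$. Apply \eqref{eq:carl} and take the
infimum over $N$.

(ii) As in \cite[Proposition~2.10]{Ban2}, we use a direct sum of rapidly
growing blocks. Let $K_0=0$, and for $j\geq1$ let $K_j=j!$ and
$n_j=K_j-K_{j-1}$. Define weights $w^{(j)}$ by $w^{(j)}_k=w_{K_{j-1}+k}$. Let
$t_j$ be the geometric mean of the first $n_j$ terms of $w^{(j)}$, and put
$\Pi_j=P_{n_j}(w^{(j)})$. Since $K_{j-1}=o(n_j)$, the proof of
Proposition~\ref{prop:asym}(i) gives
\[ \log t_j\sim-\frac{a}{1+\alpha}n_j^\alpha,\qquad
\log\Pi_j\sim-\frac{a^*}{1+\alpha}n_j^{1+\alpha}. \]
Let $A_j$ be an $(n_j,1/48)$-model for $w^{(j)}$, with eigenvalue
$\ell_j=t_j/48$. Then $A:=\bigoplus_jA_j$ belongs to $\B_w$, and its spectrum
consists of $0$ and the $\ell_j$.

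Put $d_j=\exp(-a^*n_j^\alpha)$ and $z_j=\ell_j+d_j$. Since $d_j/\ell_j\to0$ and
$\ell_{j+1}/\ell_j\to0$, we have $d(z_j,\sigma(A))=d_j$ for large $j$. By (M1),
\[ \log\norm{(z_jI-A)^{-1}}\geq(1+o(1))\frac{\alpha}{1+\alpha}a^*n_j^{1+\alpha}. \]
The right-hand side is asymptotic to $\log f_{a^*,\alpha}(1/d_j)$ by
\eqref{eq:fasym}, and the matching upper bound follows from
Theorem~\ref{thm:resexp}.

It remains to consider $\nu_{b,\alpha}(A)$. Again by (M1),
\[ \prod_{k<n_j}s_k(\ell_jI-A_j)=\lim_{d\downarrow0}d^{n_j}\norm{((\ell_j+d)I-A_j)^{-1}}
\geq48^{-n_j}\Pi_j, \]
while $s_k(\ell_jI-A_j)\leq2\max\{w^{(j)}_k,t_j\}$. If $L$ of the factors on
the left are smaller than $t_j/n_j$, it follows that $n_j^L\leq96^{n_j}$, so
$L=o(n_j)$. The blocks before $A_j$ have total dimension $o(n_j)$, and those
after it have norm at most $w_{K_j+1}=o(\ell_j)$. Hence, for large $j$,
\[ \norm{(A-\ell_jI)x}\geq(t_j/n_j)\norm x \]
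for all $x$ in a subspace of codimension $o(n_j)$.

In any Schur decomposition $A=D+N$, the eigenspace of $D$ for $\ell_j$ has
dimension at least $n_j$, and $N=A-\ell_jI$ on it. Intersecting the two
subspaces, we find $k_j\sim n_j$ with $s_{k_j}(N)\geq t_j/n_j$. Thus
$|N|_{b,\alpha}=\infty$ whenever $b>a/(1+\alpha)$.
\end{proof}

\begin{remark}
Since $a^*>a/(1+\alpha)$, the optimal growth rate cannot be obtained from
\eqref{eq:ban}. On the other hand, \eqref{eq:ban} is exact for normal operators
and remains preferable for nearly normal ones. Since $a^*<a$, the
quasi-nilpotent operators, for which the sharp value is $b=a$
\cite[Proposition~3.1]{Ban2}, are not the worst case.
\end{remark}

\section{Bounds for the spectral distance}\label{sec:dist}
For non-empty compact sets $\sigma_1,\sigma_2\subset\C$ write
$\hat d(\sigma_1,\sigma_2):=\sup_{z\in\sigma_1}d(z,\sigma_2)$. The Hausdorff
distance $\Hdist(\sigma_1,\sigma_2)$ is the larger of
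$\hat d(\sigma_1,\sigma_2)$ and $\hat d(\sigma_2,\sigma_1)$. For compact
operators we also consider the \emph{matching distance}
\[ m(A,B):=\inf_\pi\sup_{k\in\N}|\lam_k(A)-\lam_{\pi(k)}(B)|, \]
where $\pi$ runs through the permutations of $\N$. It dominates the Hausdorff
distance of the spectra and takes multiplicities into account. We pass from
resolvents to spectra by the Bauer--Fike argument (see
\cite[Proposition~4.1]{Ban2}): a Neumann series shows that
\begin{equation}\label{eq:bf}
z\in\sigma(B)\cap\varrho(A)\implies\norm{(zI-A)^{-1}}\norm{A-B}\geq1.
\end{equation}

In the first result nothing is assumed about the singular numbers of $B$. The
use of Chebyshev's inequality in the proof of (ii) is borrowed from the matrix
case \cite{BEK}.

\begin{theorem}\label{thm:one}
Let $w$ be any weight and let $\eps>0$.
\begin{itemize}
\item[(i)] If $A\in\B_w$, $B\in L(H)$ and $\norm{A-B}\leq\eps$, then
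$\hat d(\sigma(B),\sigma(A))\leq18\,\omega_w(\eps)$.
\item[(ii)] Under the same assumptions
$\Hdist(\sigma(A),\sigma(B))\leq816\,\omega_w(\eps)$. If $B$ is compact, then
also $m(A,B)\leq816\,\omega_w(\eps)$.
\item[(iii)] These bounds are sharp up to the constants: there are finite rank
operators $A\in\B_w$ and $B$ with $\norm{A-B}\leq\eps$ and
$\hat d(\sigma(B),\sigma(A))\geq\omega_w(\eps)/48$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Combine \eqref{eq:bf}, Theorem~\ref{thm:res}(i) and \eqref{eq:inv}.

(ii) Let $\eps'>\eps$ and consider the open set
\[ \Omega:=\sigma(A)\cup\bigl\{z\in\varrho(A):\norm{(zI-A)^{-1}}>1/\eps'\bigr\}. \]
We first show that every component $\Omega_0$ of $\Omega$ has diameter at most
$816\,\omega_w(\eps')$. Suppose that its diameter exceeds $2r>0$. Then
$\Omega_0$ lies in no closed disk of radius $r$. So it contains a point $z_0$
with $|z_0|>r$, and a path $\gamma$ which joins $z_0$ to the circle
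$|z-z_0|=r/3$ and stays in the closed disk bounded by this circle. On $\gamma$
we have $\frac23|z_0|\leq|z|\leq\frac43|z_0|$. Corollary~\ref{cor:local} with
$\beta=2$ therefore provides an index $j$ such that
\[ \prod_{k\leq j}|z-\lam_k|\leq34^j\eps'P_j\quad(z\in\gamma). \]
At the finitely many points of $\gamma\cap\sigma(A)$ this holds by continuity.
By Chebyshev's inequality, a monic polynomial of degree $j$ has modulus at
least $2(h/4)^j$ somewhere on any path whose endpoints are at distance $h$
\cite[Lemma~VIII.1.4]{Bha}. Hence $r/12\leq34\,\omega_w(\eps')$, which proves
the claim.

By \eqref{eq:bf}, the spectra of $A+t(B-A)$ for $0\leq t\leq1$ lie in $\Omega$,
and their union is compact. So the Riesz projection of $A+t(B-A)$ for the part
of the spectrum in $\Omega_0$ depends continuously on $t$, and its rank is
constant. In particular $\Omega_0$ meets $\sigma(A)$ if and only if it meets
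$\sigma(B)$. If $B$ is compact, then a component not containing $0$ contains the
same finite number of terms of $\lam(A)$ as of $\lam(B)$, and the component
containing $0$ contains infinitely many terms of each. Matching within
components and letting $\eps'\downarrow\eps$ gives (ii).

(iii) Let $n$ attain the maximum in $\omega_w(\eps)$, let $A$ be an
$(n,1/48)$-model, and put $d=\omega_w(\eps)/48$. By (M1) there is a unit vector
$x$ with $\norm{(z_dI-A)x}\leq\eps$. Then $B:=A+(\cdot,x)(z_dI-A)x$ has the
eigenvalue $z_d$.
\end{proof}

If both operators belong to $\B_w$, their $n$-th eigenvalues have modulus at
most $\bw_n$. The optimal bound changes accordingly. Define
\begin{align*}
\tilde\omega_w(\eps)&:=\sup_{n\in\N}\min\bigl\{\bw_n,(\eps P_n)^{1/n}\bigr\},\\
h_w(\eps)&:=\sup\bigl\{\Hdist(\sigma(A),\sigma(B)):A,B\in\B_w,\ \norm{A-B}\leq\eps\bigr\}.
\end{align*}

\begin{theorem}\label{thm:two}
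For every weight $w$ and every $\eps>0$,
\[ \tfrac1{96}\,\tilde\omega_w(\eps)\leq h_w(\eps)\leq80\,\tilde\omega_w(\eps). \]
\end{theorem}
\begin{proof}
For the lower bound apply (M2) to an $(n,1/48)$-model, with
$d=\frac1{96}\min\{\bw_n,(\eps P_n)^{1/n}\}$, for each $n$ with $\bw_n>0$.

For the upper bound let $A,B\in\B_w$ with $\norm{A-B}\leq\eps$, and let
$z\in\sigma(B)\cap\varrho(A)$. Put $\rho=|z|$ and $d=d(z,\sigma(A))$. By
symmetry it suffices to show that $d\leq80\,\tilde\omega_w(\eps)$. Let $n$ be
the least index with $8\bw_n\leq\rho$. As $\rho\leq w_1$, we have
$m:=n-1\geq1$, and
\begin{equation}\label{eq:dm}
d\leq\rho<8\bw_m.
\end{equation}
If $w_m\leq\rho$, then Corollary~\ref{cor:local} and \eqref{eq:bf} give
$d\leq18(\eps P_m)^{1/m}$. If $w_m\leq\eps$, then $\bw_m\leq(\eps P_m)^{1/m}$.
In either case we are done by \eqref{eq:dm}.

So assume that $w_m>\max\{\rho,\eps\}$. Now Corollary~\ref{cor:local} gives
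$d\leq18(\eps P_n)^{1/n}$. In view of this and \eqref{eq:dm}, it is enough to
prove that
\begin{equation}\label{eq:alt}
d\leq80(\eps P_m)^{1/m}\quad\text{or}\quad d\leq80\,\bw_n.
\end{equation}
Write $A=F+E$ and $B=F'+E'$ as in \eqref{eq:split}, and put $R=(zI-E)^{-1}$ and
$R'=(zI-E')^{-1}$. Then
\[ \norm R,\norm{R'}\leq\frac2\rho,\qquad\norm{R-R'}\leq\frac{8w_n}{\rho^2},\qquad
\norm{F-F'}\leq\eta:=\eps+2w_n\leq3w_m. \]
Let $1\leq k\leq m$. On the disk $|\zeta|\leq3w_k/\eta$ the polynomial
$\zeta\mapsto\Lambda^k(F+\zeta(F'-F))$ has norm at most $4^kw_1\cdots w_k$. The
Schwarz lemma therefore gives
$\|\Lambda^kF-\Lambda^kF'\|\leq4^k\eta\,w_1\cdots w_{k-1}$. Also
$\|\Lambda^kR-\Lambda^kR'\|\leq k(2/\rho)^{k-1}\norm{R-R'}$. Using
$w_1\geq\dots\geq w_m>\rho$, we obtain
\begin{align*}
\|\Lambda^k(FR)-\Lambda^k(F'R')\|
&\leq(8/\rho)^k\eta\,w_1\cdots w_{k-1}+4k(2/\rho)^kw_1\cdots w_kw_n/\rho\\
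&\leq(8/\rho)^k\bigl(\eps\,w_1\cdots w_{k-1}+4w_1\cdots w_kw_n/\rho\bigr)\\
&\leq8^k\rho^{-m}\bigl(\eps P_m+4\bw_n^n/\rho\bigr).
\end{align*}
The operator on the left has rank at most $2\binom mk$, and both exterior
powers vanish for $k>m$. Since $z\in\sigma(B)$, we have $\det(I-F'R')=0$.
Expanding the two determinants in exterior powers and subtracting yields
\[ |\Delta(z)|=|\det(I-FR)|\leq2\cdot9^m\rho^{-m}\bigl(\eps P_m+4\bw_n^n/\rho\bigr). \]
On the other hand $|\Delta(z)|\geq\frac34(3/5)^m(d/\rho)^m$ by
Proposition~\ref{prop:det}. As $d\leq\rho$, it follows that
$d^m\leq\frac83\,15^m(\eps P_m+4\bw_n^n/d)$. Hence
$d^m\leq\frac{16}3\,15^m\eps P_m$ or $d^n\leq\frac{64}3\,15^m\bw_n^n$, which
implies \eqref{eq:alt}.
\end{proof}

For the exponential classes we obtain the exact asymptotics of $h_w$ itself,
and not only of its logarithm.

\begin{theorem}\label{thm:distexp}
Let $w$ be the exponential weight of type $(a,\alpha)$. Then
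$h_w(\eps)/\omega_w(\eps)\to1$ as $\eps\downarrow0$. In particular,
\begin{equation}\label{eq:hasym}
\log h_w(\eps)\sim-(a^*)^{1/(1+\alpha)}
\Bigl(\frac{1+\alpha}{\alpha}\Bigr)^{\alpha/(1+\alpha)}|\log\eps|^{\alpha/(1+\alpha)}.
\end{equation}
\end{theorem}
\begin{proof}
Fix $0<\delta<1$. Let $A,B\in\B_w$ with $\norm{A-B}\leq\eps$, let
$z\in\sigma(B)\cap\varrho(A)$, and put $d=d(z,\sigma(A))$. By
Theorem~\ref{thm:one}(i), $d$ is small if $\eps$ is. Then \eqref{eq:bf} and
Theorem~\ref{thm:resexp} give $1/\eps\leq\Phi_w((1+\delta)/d)$, that is,
$d\leq(1+\delta)\omega_w(\eps)$. By symmetry
$h_w(\eps)\leq(1+\delta)\omega_w(\eps)$ for small $\eps$.

Conversely, let $c=1-\delta$ and let $n$ attain the maximum in
$\omega_w(\eps)$. By Proposition~\ref{prop:asym}(ii) with $r=1/\omega_w(\eps)$,
we have $n\to\infty$ and $\omega_w(\eps)/\bw_n\to0$ as $\eps\downarrow0$. So for
small $\eps$ there is an $(n,c)$-model $A$, and (M2) applies with
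$d=c\,\omega_w(\eps)$. It provides $B\in\B_w$ with $\norm{A-B}\leq c\eps$ and
$\Hdist(\sigma(A),\sigma(B))\geq c\,\omega_w(\eps)$.

Finally, \eqref{eq:hasym} follows from $\Phi_w(1/\omega_w(\eps))=1/\eps$ and
Proposition~\ref{prop:asym}(ii).
\end{proof}

\begin{remark}\label{rem:final}\mbox{}

(i) The bound of \cite[Corollary~5.3]{BG} is obtained by inverting
$rf_{a,\alpha}(r)^2$. By \eqref{eq:fasym} it has the asymptotics
\eqref{eq:hasym} with $2^{-\alpha}a$ in place of $a^*$. (The formula displayed
after that corollary in the arXiv version has $2a$ here, which is a misprint.)
We always have $a^*>2^{-\alpha}a$. Indeed, $a^*/a>1/(1+\alpha)\geq2^{-\alpha}$
for $\alpha\geq1$, and $a^*/a>1-\alpha/2\geq2^{-\alpha}$ for $\alpha\leq1$.

(ii) If $w_1=\dots=w_n=1$ and $w_{n+1}=0$, then
$\tilde\omega_w(\eps)=\eps^{1/n}$ for $\eps\leq1$. Thus Theorem~\ref{thm:two}
contains Elsner's exponent, where \cite{BG} gives $1/(2n+1)$. For the same
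weight $\omega_w(\eps)=\eps^{1/(n+1)}$, so Theorems~\ref{thm:one}
and~\ref{thm:two} have different orders in general.

(iii) We have made no attempt to optimise the absolute constants in
Theorems~\ref{thm:res}, \ref{thm:one} and~\ref{thm:two}, and we do not know
their best values.
\end{remark}

\section{Appendix: Matrices with a single eigenvalue}
Here we prove Proposition~\ref{prop:model}. The models are modified companion
matrices. In a plain companion matrix the whole trace is carried by a single
entry, which is too large if $w$ decays slowly. We therefore move the leading
part of the characteristic polynomial to the diagonal.

Let $w$ be a weight with $w_n>0$, let $0<\lam\leq\bw_n$, and let $0\leq q\leq n$
be an integer such that $w_k\geq\lam$ for all $k\leq q$. Let
$\mu_1,\dots,\mu_q$ be the zeros of
\[ Q(z):=\sum_{k=0}^q\binom nk(-\lam)^kz^{q-k}, \]
and put $\mu_k=0$ for $k>q$. Put $\gamma_k=0$ for $k\leq q$ and
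$\gamma_k=-\binom nk(-\lam/\bw_k)^k$ for $q<k\leq n$. Let $e_1,\dots,e_n$ be the
standard basis of $\C^n$, set $e_{n+1}=0$, and define matrices $U$, $W$, $T$ by
\[ Ue_k:=e_{k+1}+\frac{\mu_k}{w_k}e_k+\gamma_ke_1,\qquad We_k:=w_ke_k,\qquad T:=UW. \]

\begin{proposition}\label{prop:app}
If $u>1$ and $u\geq\norm U+2^{-n}$, then $T/u$ is an $(n,c)$-model for $w$,
where $c=\lam/(u\bw_n)$.
\end{proposition}
\begin{proof}
Clearly $s_k(T/u)\leq w_k$. Let $v(z)\in\C^n$ have components
\[ v_k(z):=w_1\cdots w_{k-1}\prod_{j=k+1}^n(z-\mu_j). \]
For $k\geq2$ the $k$-th component of $(zI-T)v(z)$ is
$(z-\mu_k)v_k-w_{k-1}v_{k-1}=0$. The first component is
\[ (z-\mu_1)v_1-\sum_{k>q}\gamma_kw_kv_k
=z^{n-q}Q(z)+\sum_{k>q}\binom nk(-\lam)^kz^{n-k}=(z-\lam)^n. \]
Thus
\begin{equation}\label{eq:vec}
(zI-T)v(z)=(z-\lam)^ne_1.
\end{equation}
Since $v_n$ is a non-zero constant, the resolvent of $T$ has a pole of order $n$
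at $\lam$. Hence $\lam$ is the only eigenvalue of $T$.

Let $l\leq n$ be the largest index such that $w_k\geq\lam$ for all $k<l$. Then
$l\geq q$, so $v_l(z)=w_1\cdots w_{l-1}z^{n-l}$. For real $z\geq\lam$ we get
\begin{equation}\label{eq:vl}
v_l(z)\geq\prod_{k<n}\max\{w_k,\lam\}\geq(\lam/\bw_n)^{n-1}P_n,\qquad
w_lv_l(z)\geq\bw_l^{\,l}\lam^{n-l}\geq\lam^n.
\end{equation}
Let $d>0$ and $z=\lam+ud=uz_d$. By \eqref{eq:vec} and \eqref{eq:vl},
\[ \norm{(z_dI-T/u)^{-1}}=u\norm{(zI-T)^{-1}}\geq u\,v_l(z)(ud)^{-n}\geq c^{n-1}P_nd^{-n}, \]
which is (M1).

For (M2) suppose that $ud\leq\lam/2$. Put $\eta:=(ud)^n/v_l(z)$ and
$T':=T+\eta(\cdot,e_l)e_1$. By \eqref{eq:vec} we have $T'v(z)=zv(z)$. Moreover
$T'=U'W$ with $\norm{U'-U}=\eta/w_l\leq2^{-n}$, by \eqref{eq:vl}. So $B:=T'/u$
belongs to $\B_w$ and has the eigenvalue $z_d$, and
$\norm{T/u-B}=\eta/u\leq d^n/(c^{n-1}P_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
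(i) If $w_n=0$, take the weighted shift $Ae_k=w_ke_{k+1}$. Then
$((dI-A)^{-1}e_1,e_n)=w_1\cdots w_{n-1}d^{-n}=P_nd^{-n}$, and (M2) is vacuous.

Now let $w_n>0$ and $\lam=\bw_n/16$. Let $q\geq1$ be the least index such that
\[ k\bw_k\geq n\bw_n\quad\text{for all }q\leq k\leq n. \]
If $q>1$, then $(q-1)\bw_{q-1}<q\bw_q$, whence
$w_q=\bw_q(\bw_q/\bw_{q-1})^{q-1}\geq\bw_q/e$. This is also true for $q=1$.
Therefore
\begin{equation}\label{eq:wq}
w_q\geq\frac{16\,n\lam}{eq}\geq\lam,
\end{equation}
and the construction applies. For $k>q$, which forces $k\geq2$, we have
\[ |\gamma_k|\leq\Bigl(\frac{en\lam}{k\bw_k}\Bigr)^k\leq(e/16)^k. \]
To bound the $\mu_k$, let $|z|\geq5n\lam/q$ and put $y=\lam/z$, so that
$|y|\leq q/(5n)\leq1/5$. Then $|1-y|^n\geq e^{-q/4}$, whereas
\[ \bigl|z^{-q}Q(z)-(1-y)^n\bigr|\leq\sum_{k>q}\Bigl(\frac{en|y|}{k}\Bigr)^k
\leq\frac{e}{5-e}\Bigl(\frac e5\Bigr)^q<e^{-q/4}. \]
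So $Q(z)\neq0$. By \eqref{eq:wq} it follows that $|\mu_k|/w_k\leq5e/16$ for all
$k\leq n$. Consequently
\[ \norm U\leq1+\frac{5e}{16}+\sum_{k\geq2}\Bigl(\frac e{16}\Bigr)^k<2, \]
and Proposition~\ref{prop:app} applies with $u=3$.

(ii) Choose $\delta>0$ with $c<1-\delta$, and take $q=0$,
$\lam=(1-\delta)\bw_n$ and $u=(1-\delta)/c>1$. Since
$\norm U\leq1+\sum_k|\gamma_k|$, it suffices to show that
$\sum_k|\gamma_k|\to0$ as $n\to\infty$.

We have $\log\binom nk\leq n\phi(k/n)$, where
$\phi(x)=-x\log x-(1-x)\log(1-x)$ tends to $0$ as $x\to1$. So there is
$\theta\in(0,1)$, independent of $n$, such that $\binom nk\leq(1+\delta)^k$
whenever $\theta n\leq k\leq n$. For these $k$ we get
$|\gamma_k|\leq(1-\delta^2)^k$. For $k<\theta n$ we have
$|\gamma_k|\leq(n\bw_n/\bw_{\lceil\theta n\rceil})^k$, and
$n\bw_n/\bw_{\lceil\theta n\rceil}\to0$ by Proposition~\ref{prop:asym}(i). Both
parts of the sum therefore tend to $0$.
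\end{proof}

\begin{thebibliography}{DHHK}

\bibitem[Ban1]{Ban1} OF Bandtlow (2004) Estimates for norms of resolvents and an
application to the perturbation of spectra; \textit{Math.\ Nachr.} \textbf{267},
3--11

\bibitem[Ban2]{Ban2} OF Bandtlow (2008) Resolvent estimates for operators
belonging to exponential classes; arXiv:0809.3385

\bibitem[BG]{BG} OF Bandtlow and A G\"uven (2015) Explicit upper bounds for the
spectral distance of two trace class operators; arXiv:1510.05638

\bibitem[Bha]{Bha} R Bhatia (1997) \textit{Matrix Analysis}; New York, Springer

\bibitem[BEK]{BEK} R Bhatia, L Elsner and G Krause (1990) Bounds for the
variation of the roots of a polynomial and the eigenvalues of a matrix;
\textit{Lin.\ Alg.\ Appl.} \textbf{142}, 195--209

\bibitem[DHHK]{DHHK} M Demuth, F Hanauska, M Hansmann and G Katriel (2014)
Estimating the number of eigenvalues of linear operators on Banach spaces;
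arXiv:1409.8569

\bibitem[Els]{Els} L Elsner (1985) An optimal bound for the spectral variation
of two matrices; \textit{Lin.\ Alg.\ Appl.} \textbf{71}, 77--80

\bibitem[Gil]{Gil} MI Gil' (2003) \textit{Operator Functions and Localization
of Spectra}; Berlin, Springer

\bibitem[GK]{GK} I Gohberg and MG Krein (1969) \textit{Introduction to the
Theory of Linear Non-Selfadjoint Operators}; Providence, AMS

\bibitem[GB]{GB} A G\"uven and OF Bandtlow (2020) Quantitative spectral
perturbation theory for compact operators on a Hilbert space; arXiv:2005.13891

\bibitem[Hen]{Hen} P Henrici (1962) Bounds for iterates, inverses, spectral
variation and fields of values of non-normal matrices; \textit{Num.\ Math.}
\textbf{4}, 24--40

\bibitem[Sim]{Sim} B Simon (1979) \textit{Trace Ideals and their Applications};
Cambridge, CUP

\bibitem[Sze]{Sze} O Szehr (2013) Eigenvalue estimates for the resolvent of a
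non-normal matrix; arXiv:1305.7208

\end{thebibliography}
\end{document}
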